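\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}[1]{\mathbf{e}\!\left(#1\right)}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Congruence and finiteness of modular group representations for minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $1$-point functions of an irreducible module for a Virasoro minimal model carry a representation of the modular group. For every minimal model and every such module we determine whether the kernel of this representation is a congruence subgroup, a noncongruence subgroup of finite index, or a subgroup of infinite index. The proof also settles the finiteness problem for the $SU(2)$ and $SO(3)$ quantum representations of the one-holed torus at all levels. We deduce that the vector of $1$-point functions of a highest weight vector has bounded denominators only for the vacuum module and the simple current. We also show that in dimension greater than four the $1$-point functions never coincide with the space of holomorphic vector-valued modular forms.
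\end{abstract}

\section{Introduction}

The characters of a strongly rational vertex operator algebra transform under a representation of $\G=\mathrm{SL}_2(\Z)$ that is \emph{congruence}, meaning that its kernel is a congruence subgroup \cite{DLN}. Traces of intertwining operators also transform under representations of $\G$ \cite{Miy}, but these may be noncongruence and may even have infinite image. The purpose of this paper is to decide which possibility occurs for the Virasoro minimal models $V(p,q)$.

The question was raised by Krauel and Marks \cite{KM}, whose conventions we follow. Thus $p\geq3$ is odd and $q\geq2$ is prime to $p$. The irreducible modules with nonzero $1$-point functions are the $L_{m,n}$ with $0<m<p$, $0<n<q$ and \emph{both $m$ and $n$ odd}. Each gives a representation $\rho_{m,n}$ of dimension $(p-m)(q-n)/2$. Krauel and Marks studied dimensions up to three. In arbitrary dimension they proved that $\rho_{m,n}$ is noncongruence when $p$ and $q$ are powers of primes greater than $3$ and $m,n$ lie in certain ranges \cite[Theorem 3.17 and Corollary 3.18]{KM}. Our main result has no restriction on any of the four parameters.

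\begin{thm}\label{thm:main}
Let $L_{m,n}$ be an irreducible $V(p,q)$-module, with $p,m,n$ odd.
\begin{enumerate}
\item[(i)] $\rho_{m,n}$ is congruence if and only if $m\in\{1,p-2\}$ and $n\in\{1,q-2,q-1\}$.
\item[(ii)] $\rho_{m,n}$ is noncongruence with finite image if and only if $m\in\{1,p-2\}$ and either $n=q-3>1$ or $(q,n)=(10,5)$.
\item[(iii)] In all other cases $\rho_{m,n}$ has infinite image.
\end{enumerate}
\end{thm}

In particular the four pairs excluded from \cite[Corollary 1.1]{KM} are all congruence. The theorem also settles the three-dimensional cases left open in \cite[Theorem 3.13(i)]{KM}. It shows that the assertion of infinite image in \cite[Theorem 3.13(ii)]{KM} should exclude $p=7$, where $m=1$.

One motivation in \cite{KM} was to learn which $1$-point functions can have integral Fourier coefficients. Together with the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}, our classification gives the following answer.

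\begin{cor}\label{cor:denom}
Let $F$ be the vector of $1$-point functions of a highest weight vector of $L_{m,n}$, with leading coefficients $1$, and let $h$ be its weight.
\begin{enumerate}
\item[(i)] $\eta^{-2h}F$ has bounded denominators exactly in the cases of Theorem \ref{thm:main}(i).
\item[(ii)] $F$ has bounded denominators if and only if $(m,n)$ is $(1,1)$ or $(1,q-1)$.
\end{enumerate}
\end{cor}

Up to a congruence factor, $\rho_{m,n}$ is the tensor product of two quantum representations of the one-holed torus, of levels $p$ and $q$. Theorem \ref{thm:quantum} classifies those with finite image. Korinman \cite{Kor} treated this problem at prime level, and Santharoubane \cite{San} for fixed dimension and large odd level. The recent density theorems of \cite{DGS} also concern prime level. For affine $\mathfrak{sl}_2$, Krauel, Shafiq and Wood \cite{KSW} studied low dimensions and gave noncongruence criteria in general dimension that assume irreducibility.

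Korinman's method is to find a Galois conjugate whose invariant Hermitian form is indefinite. Cherednik \cite{Che} used the same test for the elliptic braid group acting on closely related modules, and level $10$ is exceptional there too. An indefinite form forces infinite image when the representation is irreducible. At composite level, however, $T$ may have repeated eigenvalues, and at even level the representations are usually reducible.

We avoid irreducibility by showing that a suitable Galois conjugate carries a nonzero cusp form of weight zero, which is impossible for a unitary representation. At odd level $N$ the cusp form comes from $V(N,2)$. At even level we build it from two minimal models, in a way suggested by the known relation between products of minimal models and superconformal minimal models \cite{CPSS}. The even cases not reached by this construction are handled mainly by combining the signs of the Hermitian form with a determinant congruence.

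At odd level the method proves more. If $p$ and $q$ are odd and $\rho_{m,n}$ is noncongruence, then every nonzero $1$-point function is transcendental (Theorem \ref{thm:odd}). This fails for even $q$, and we do not determine all constituents with finite image in that case. Finally, Theorem \ref{thm:VH} extends to all dimensions the comparison made in \cite{KM} between $1$-point functions and holomorphic vector-valued modular forms.

\section{Preliminaries}

Put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\e{x}=\exp(2\pi\sqrt{-1}\,x)$ and $\mathsf q=\e{\tau}$. Let $\eta$ be Dedekind's function and $\Delta=\eta^{24}$. The \emph{order} of a scalar or vector-valued $\mathsf q$-series is its least exponent.

Every character of $\G$ is congruence and has order dividing $12$. Every projective representation of $\G$ lifts to a linear one, uniquely up to a character. For representations with given bases, we write $\rho\approx\rho'$ if they agree after twisting by a character and rescaling the basis vectors. This relation preserves the properties of being congruence, having finite image, and being unitarizable. Since determinants are characters, a representation with finite projective image has finite image. Hence a tensor product has finite image if and only if each factor does.

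\begin{lem}\label{lem:max}
Let $H$ be a holomorphic map from the upper half-plane to a finite-dimensional inner product space, given by a $\mathsf q$-series with positive exponents. If $\|H\|$ is $\G$-invariant, then $H=0$.
\end{lem}

\begin{proof}
The subharmonic function $\|H\|^2$ tends to $0$ at the cusp of the standard fundamental domain. It therefore attains a maximum on the upper half-plane, so it is constant, and the constant is $0$.
\end{proof}

The irreducible $V(p,q)$-modules $L_{i,j}=L_{p-i,q-j}$ have conformal weights
\[
h_{i,j}=\frac{(jp-iq)^2-(p-q)^2}{4pq},
\]
and each has a unique label with $i$ odd. By the fusion rules \cite{Wang}, a nonzero intertwining operator of type $\binom{L_{i,j}}{L_{m,n}\,L_{i,j}}$ exists exactly when
\[
\tfrac m2<i<p-\tfrac m2,\qquad \tfrac n2<j<q-\tfrac n2,
\]
and it is then unique up to a scalar. Let $F_{i,j}$ be its graded trace at a highest weight vector of $L_{m,n}$. By \cite[Lemmas 3.2 and 3.3]{KM}, these functions have the distinct orders
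\begin{equation}\label{eq:lambda}
\lambda_{i,j}=\frac{(jp-iq)^2}{4pq}-\frac1{24},
\end{equation}
so they are linearly independent. We take their leading coefficients to be $1$. All coefficients are then rational, since they are computed from the Virasoro relations.

Put $h=h_{m,n}$, $F=(F_{i,j})$ and $G=\eta^{-2h}F$. The representation $\rho_{m,n}$ is defined by $G(\gamma\tau)=\rho_{m,n}(\gamma)G(\tau)$; see \cite{Miy} and \cite[Theorem 3.1]{KM}. With
\[
a=p-m,\qquad b=q-n,\qquad x=i-\tfrac p2,\qquad y=j-\tfrac q2,
\]
the order of $G_{i,j}$ is
\begin{equation}\label{eq:r}
r_{i,j}=\lambda_{i,j}-\frac h{12}
=\frac{(12x^2-a^2+1)q}{48p}+\frac{(12y^2-b^2+1)p}{48q}-\frac{xy}2+\frac{ab-2}{24}.
\end{equation}

\begin{lem}\label{lem:cusp}
Suppose all $r_{i,j}$ are positive, as is the case if $h_{m,n}\leq-\frac12$. Then every homomorphism from $\rho_{m,n}$ to a unitarizable representation is zero.
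\end{lem}

\begin{proof}
If $\phi$ is such a homomorphism, then $\phi\circ G=0$ by Lemma \ref{lem:max}. The components of $G$ are linearly independent, so $\phi=0$.
\end{proof}

We next recall the quantum representations of \cite{BHMV}. Let $N\geq2$, which we call the \emph{level}, and let $u$ be prime to $N$. Put
\[
A=\e{\frac u{4N}},\qquad [j]=\frac{\sin(\pi uj/N)}{\sin(\pi u/N)}.
\]
The semisimple Temperley--Lieb category $\mc T(A)$ has simple objects $X_1,\dots,X_{N-1}$, where $X_j$ has $j-1$ strands, twist $(-1)^{j-1}A^{j^2-1}$ and dimension $(-1)^{j-1}[j]$. For even $N$ let $\mc T_N^u=\mc T(A)$. For odd $N$ let $\mc T_N^u$ be the subcategory spanned by the $X_j$ with $j$ odd; it depends only on $A^4$. These are the $SU(2)$ and $SO(3)$ modular categories, respectively. If $N$ and $u$ are both odd, then $\mc T(A)$ is the product of $\mc T_N^u$ with a modular category of rank two.

For odd $\nu$ with $0<\nu<N$, the group $\G$ acts projectively on $\bigoplus_j\Hom(X_\nu\otimes X_j,X_j)$, where $X_j$ runs over the simple objects of $\mc T_N^u$. Let $\sigma^u_{N,\nu}$ be a linear lift. The nonzero summands are lines $\C e_j$, with $\frac\nu2<j<N-\frac\nu2$. We use the following standard facts; see \cite{BHMV} for the first three, and also \cite[equation (2)]{Kor} for the formula in (Q2).

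\begin{enumerate}
\item[(Q1)] An automorphism of $\C$ sending $\e{u/4N}$ to $\e{u'/4N}$ carries $\sigma^u_{N,\nu}$ to $\sigma^{u'}_{N,\nu}$, up to $\approx$. For odd $N$ it suffices that it send $\e{u/N}$ to $\e{u'/N}$. In particular, finiteness of the image does not depend on $u$.
\item[(Q2)] The $e_j$ are orthogonal for an invariant Hermitian form with
\[
\langle e_j,e_j\rangle=\frac{[j+k]!\,[j-k-1]!}{[j]!\,[j-1]!},\qquad k=\frac{\nu-1}2.
\]
In particular $\sigma^1_{N,\nu}$ is unitarizable.
\item[(Q3)] Write $\sigma=\sigma^u_{N,\nu}$. Up to a common scalar, $\sigma(T)$ multiplies $e_j$ by the twist of $X_j$, and $\sigma(-I)$ is scalar. For even $N$, define the curve operators $Xe_j=-(A^{2j}+A^{-2j})e_j$ and $Y=\sigma(S)X\sigma(S)^{-1}$. Then the entry $Y_{jj'}$ is nonzero exactly when $|j-j'|=1$.
\item[(Q4)] The representation attached to the unit object of any modular category is congruence \cite[Theorem II]{DLN}. In particular $\sigma^u_{N,1}$ is congruence.
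\end{enumerate}

If $N-\nu\leq2$, then $\sigma^u_{N,\nu}$ is one-dimensional and so is also congruence. The next statement assembles known results.

\begin{prop}\label{prop:tensor}
If $q$ is even, then $\rho_{m,n}\approx\sigma^q_{p,m}\otimes\sigma^p_{q,n}$, with the component $G_{i,j}$ corresponding to $e_i\otimes e_j$. If $q$ is odd, then $\rho_{m,n}\cong\sigma^q_{p,m}\otimes\sigma^p_{q,n}\otimes\omega$ for a two-dimensional congruence representation $\omega$.
\end{prop}

\begin{proof}
The $V(p,q)$-modules form a modular category \cite{Huang}. The action of $\G$ on traces of intertwining operators agrees projectively with the categorical action on $\bigoplus_W\Hom(L_{m,n}\boxtimes W,W)$ \cite[Section 5]{Kong}. It therefore suffices to identify the category. (In the categories $\mc T_N^u$, the matrix of $S$ has scalar square and is symmetric after rescaling the basis. Thus conventions about transposes and inverses do not matter.)

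The $L_{1,j}$ span a ribbon subcategory with Temperley--Lieb fusion rules \cite{Wang}. By the classification in \cite[Proposition 8.2.6]{FK} and \cite{EM}, such a category is determined by its twists and dimensions. The twists are $\e{h_{1,j}}=(-1)^{j-1}\e{(j^2-1)p/4q}$. The $S$-matrix of the characters gives $\dim L_{1,2}=-2\cos(\pi p/q)$ when $q>2$. Hence this subcategory is $\mc T(\e{p/4q})$. In the same way, the $L_{i,1}$ with $i$ odd span $\mc T_p^q$.

For odd $i$ we have $L_{i,1}\boxtimes L_{1,j}=L_{i,j}$ and
\[
h_{i,j}-h_{i,1}-h_{1,j}=-\tfrac12(i-1)(j-1)\in\Z.
\]
So the two subcategories centralize each other, and the whole category is their Deligne product. For odd $q$, the rank two factor contributes $\omega$, which is congruence by (Q4).
\end{proof}

Two special cases will be used repeatedly:
\begin{align}
\sigma^2_{N,\nu}&\approx\rho_{\nu,1}\ \text{ for }V(N,2)&&(N\text{ odd}),\label{eq:realodd}\\
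\sigma^u_{N,\nu}&\approx\rho_{u-2,\nu}\ \text{ for }V(u,N)&&(N\text{ even},\ u\geq3).\label{eq:realeven}
\end{align}

\section{Minimal models and modular group representations}

We analyze the factors in Proposition \ref{prop:tensor} according to the parity of the level, and then combine the results.

\subsection{Odd level}

\begin{prop}\label{prop:odd}
Let $N$ be odd and $3\leq\nu\leq N-4$. Then every homomorphism from $\sigma^2_{N,\nu}$ to a unitarizable representation is zero. In particular $\sigma^u_{N,\nu}$ has infinite image for every $u$.
\end{prop}

\begin{proof}
In $V(N,2)$ we have $h_{\nu,1}=-(\nu-1)(N-\nu-1)/2N$ and $\lambda_{i,1}\geq\frac1{8N}-\frac1{24}$. Therefore
\[
r_{i,1}\geq\frac{3-N+(\nu-1)(N-\nu-1)}{24N}=\frac{(\nu-2)(N-\nu-2)}{24N}>0.
\]
Now apply Lemma \ref{lem:cusp}, \eqref{eq:realodd} and (Q1).
\end{proof}

\begin{thm}\label{thm:odd}
Suppose that $3\leq m\leq p-4$, or that $q$ is odd and $3\leq n\leq q-4$. Then no nonzero quotient of $\rho_{m,n}$ has finite image. If $f\neq0$ is a linear combination of the $1$-point functions of a vector in $L_{m,n}$ of $L[0]$-weight $k$, then $\eta^{-2k}f$ is transcendental over the field of modular functions for $\G$.
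\end{thm}

\begin{proof}
Assume $3\leq m\leq p-4$; the other case is symmetric. Suppose $\rho_{m,n}$ has a nonzero quotient with finite image. Since $p$ is prime to $4q$, some automorphism of $\C$ sends $\e{q/p}$ to $\e{2/p}$ and $\e{p/4q}$ to $\e{1/4q}$. Applying it gives a nonzero homomorphism
\[
\sigma^2_{p,m}\otimes\sigma^1_{q,n}\otimes\omega\longrightarrow\pi,
\]
where $\pi$ and $\omega$ have finite image ($\omega$ is a character if $q$ is even). This is a nonzero homomorphism from $\sigma^2_{p,m}$ to $\pi\otimes(\sigma^1_{q,n}\otimes\omega)^*$. The latter is unitarizable by (Q2), contrary to Proposition \ref{prop:odd}.

If $\eta^{-2k}f$ were algebraic, it would have finitely many $\G$-translates. Their span would give a nonzero quotient with finite image of a twist of $\rho_{m,n}$ by a character.
\end{proof}

\subsection{Even level}

In this subsection $q$ is even, $n$ is odd, $b=q-n$, and $\sigma=\sigma^u_{q,n}$ acts on a space $E$ of dimension $b$. We use the basis $f_y=e_{q/2+y}$, $|y|<b/2$. Since $u$ is odd, (Q3) gives
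\begin{equation}\label{eq:T}
\sigma(T)f_y=\kappa\,\e{-uy/4}A^{y^2}f_y,\qquad Xf_y=\pm2\sin(\pi uy/q)f_y,
\end{equation}
where the root of unity $\kappa$ and the sign are independent of $y$. The eigenvalues of $X$ are distinct. We first recover a case of the decomposition in \cite[Section 7]{BHMV}.

\begin{lem}\label{lem:klein}
Put $Zf_y=(-1)^yf_y$ and $Z'=\sigma(S)^{-1}Z\sigma(S)$. These are commuting involutions, with
\[
Z'f_y\in\C f_{-y},\qquad Z'f_0=(-1)^{(b-1)/2}f_0.
\]
Conjugation by $\sigma(S)$ interchanges $Z$ and $Z'$. Conjugation by $\sigma(T)$ fixes $Z$ and sends $Z'$ to $ZZ'$.
\end{lem}

\begin{proof}
By (Q3), $Z$ anticommutes with $Y$, so $Z'$ anticommutes with $X$. Hence $Z'f_y\in\C f_{-y}$, and $Z'$ commutes with $Z$. Its eigenvalue on $f_0$ is $\tr Z'=\tr Z=(-1)^{(b-1)/2}$. The remaining assertions follow from \eqref{eq:T} and the fact that $\sigma(S)^2$ is scalar.
\end{proof}

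Let $E_0,E_1,E_2,E_3$ be the subspaces on which $(Z,Z')$ acts as $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. Then $E_0$ is $\G$-stable, while $\G$ permutes $E_1,E_2,E_3$ transitively through $\G/\G(2)$. For example, $E_0$ is a one-dimensional summand when $b=7$. This is why Theorem \ref{thm:odd} does not extend to even $q$.

\begin{prop}\label{prop:finite}
Suppose that $n=q-3>1$ or $(q,n)=(10,5)$. Then $\sigma$ has finite image, and no congruence subgroup acts diagonally in the basis $(f_y)$. In particular $\sigma$ is noncongruence.
\end{prop}

\begin{proof}
In both cases $E_2\oplus E_3$ is spanned by $f_{\pm1}$, so $E_1,E_2,E_3$ are lines. The group $\G(2)$ is generated by $-I$, $T^2$ and $ST^2S^{-1}$, and these act on each line by roots of unity. Thus the image of $\G$ on $E_1\oplus E_2\oplus E_3$ is finite. If $b=3$, then $E_0=0$. If $(q,n)=(10,5)$, then $E_0$ is spanned by $f_0$ and a combination of $f_{\pm2}$. The eigenvalues of $T$ on $E_0$ have ratio $-A^4$, a fifth root of unity. So the projective image on $E_0$ is a quotient of $\langle S,T\mid S^2,(ST)^3,T^5\rangle\cong A_5$. This proves finiteness.

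Suppose $\G(L)$ acts diagonally. Its image commutes with $X$, and by normality with $Y$, so it consists of scalars by (Q3). On $E_1\oplus E_2\oplus E_3$, the elements $T^2$ and $ST^2S^{-1}$ act projectively as $\diag(\xi,1,1)$ and $\diag(1,\xi,1)$. By \eqref{eq:T}, $\xi=-A^{-2}$ has order $M=2q\geq12$ in the first case, and $\xi=-A^6$ has order $M=20$ in the second. We obtain a contradiction by showing that $M$ divides $8$. (This is the classical congruence criterion for Fermat groups; compare \cite{FM}.)

We may assume $2M\mid L$. The projective image of $\G(2)$ on these three lines is an abelian quotient of $\G(2)/\G(L)$. In the latter group, $\diag(d,d^{-1})$ conjugates $T^2$ to $T^{2d^2}$ for every unit $d$. Hence $d^2\equiv1\pmod M$ for all units $d$, and $M\mid24$. Let $2^t$ exactly divide $L$. A matrix congruent to $I$ modulo $2^t$ and to $S$ modulo $L/2^t$ conjugates $T^{2^t}$ to $ST^{2^t}S^{-1}$ modulo $L$. Hence $\xi^{2^{t-1}}=1$, and $M\mid8$.
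\end{proof}

We must show that the image is infinite in all other cases with $n\geq3$ and $b\geq5$. The main step is the following construction.

\begin{lem}\label{lem:product}
Suppose $n\geq3$ and $b\geq5$. Choose $q'\in\{2,4\}$ so that $u=(q+q')/2$ is odd, and let $n'\in\{1,q'-1\}$. Put
\[
w_0=\frac{(q'n-qn')^2-(q-q')^2}{8qq'},\qquad
\delta=\begin{cases}16&\text{if }(q',n')=(4,3),\\4&\text{otherwise.}\end{cases}
\]
Then $\sigma^u_{q,n}$ has infinite image if either
\begin{enumerate}
\item[(a)] $n+n'\equiv0\pmod4$ and $w_0<0$, or
\item[(b)] $n+n'\equiv2\pmod4$ and $w_0<\frac{\delta}{qq'}-\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
The odd integer $u$ is prime to $q$ and $q'$. Let $m$ be the largest odd integer with $m\leq(n+n')/2$, so that $0<m<u$. Let $G$ and $G'$ be the weight zero vectors attached to the $V(u,q)$-module $L_{m,n}$ and the $V(u,q')$-module $L_{m,n'}$.

Since $q'\equiv-q\pmod u$, (Q1) shows that $\sigma^{q'}_{u,m}$ is the complex conjugate of $\sigma^q_{u,m}$, up to $\approx$. By (Q2) these two representations admit a nondegenerate diagonal bilinear pairing that is invariant up to a character. Proposition \ref{prop:tensor} then provides nonzero constants $c_i$ such that the functions
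\[
H_{j,j'}=\sum_{i\text{ odd}}c_i\,G_{i,j}\,G'_{i,j'}
\]
form a vector $H$ of weight zero for a representation $\pi\approx\sigma^u_{q,n}\otimes\sigma^u_{q',n'}$. The second factor is congruence. Suppose that the first factor has finite image. Then $\pi$ preserves an inner product.

Using $q+q'=2u$, we have the identity
\[
Q(i,j,j'):=\frac{(ju-iq)^2}{4uq}+\frac{(j'u-iq')^2}{4uq'}
=\frac{(2i-j-j')^2}8+\frac{(q'j-qj')^2}{8qq'}.
\]
The sum of the conformal weights of the two modules is $w=Q(m,n,n')-Q(1,1,1)$. This equals $w_0+\frac12$ in case (a) and $w_0$ in case (b). By \eqref{eq:lambda}, the product $G_{i,j}G'_{i,j'}$ has order
\begin{equation}\label{eq:order}
Q(i,j,j')-\frac{1+w}{12}.
\end{equation}
For $(j,j')=(q/2,q'/2)$ we have $Q=(2i-u)^2/8$. The integers $2i-u$ lie in a single odd class modulo $4$, so their squares are distinct. It follows that $H_{q/2,q'/2}\neq0$.

The operators $Z\otimes Z$ and $Z'\otimes Z'$ satisfy the conjugation relations of Lemma \ref{lem:klein}. Decompose $H=H_0+H_1+H_2+H_3$ according to their eigenvalues, as above. Then $\|H_0\|$ is $\G$-invariant, and $\G$ permutes $\|H_1\|,\|H_2\|,\|H_3\|$ transitively. Since $u$ is odd, $H_0$ and $H_1$ involve only components with $j+j'$ odd, and there $Q\geq\frac18$. Likewise $H_2$ and $H_3$ involve only components with $j+j'$ even. There $q'j-qj'$ is even and nonzero, and it is divisible by $4$ if $(q',n')=(4,3)$, because then $j'=2$. So $Q\geq\delta/8qq'$ on these components.

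The eigenvalues of our two operators on $f_0\otimes f_0$ are $1$ and $(-1)^{(n+n')/2}$. The span of the other basis vectors is stable under both. Hence $H_0\neq0$ in case (a), and $H_1\neq0$ in case (b).

In case (a), \eqref{eq:order} shows that $H_0$ has order at least $-w_0/12>0$. In case (b), the function $H_1\otimes H_2\otimes H_3$ is nonzero and has invariant norm. Its order is at least
\[
\frac18+\frac{\delta}{4qq'}-\frac{1+w_0}4=\frac14\left(\frac\delta{qq'}-\frac12-w_0\right)>0.
\]
Both cases contradict Lemma \ref{lem:max}.
\end{proof}

For the remaining cases we use the Hermitian form. Let $u$ again be arbitrary and put $\theta=\pi u/q$. For odd $v$ with $|v|<b$, (Q2) and the product formula for sines give
\begin{equation}\label{eq:ratio}
\frac{\langle f_{(v+1)/2},f_{(v+1)/2}\rangle}{\langle f_{(v-1)/2},f_{(v-1)/2}\rangle}
=\frac{\cos v\theta-\cos b\theta}{\cos v\theta+\cos\theta}.
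\end{equation}
Call an odd integer $v$ with $0<v<b$ a \emph{sign change} if $\cos v\theta$ lies strictly between $\cos b\theta$ and $-\cos\theta$. Normalize the form so that $\langle f_0,f_0\rangle>0$, and let $\Sigma$ be the set of $y$ with $\langle f_y,f_y\rangle>0$. By \eqref{eq:ratio}, $\Sigma=-\Sigma$, and $\Sigma$ is determined by the sign changes.

\begin{lem}\label{lem:signs}
Suppose $\sigma$ has finite image, and let $v_1<\dots<v_k$ be the sign changes.
\begin{enumerate}
\item[(i)] The integer $D=\sum_{t=1}^k(-1)^{t-1}v_t(v_t^2-b^2)$ is divisible by $q$.
\item[(ii)] If $k\geq1$, then there are basis indices $y\in\Sigma$ and $y'\notin\Sigma$ with $y^2\equiv y'^2\pmod q$.
\end{enumerate}
\end{lem}

\begin{proof}
Relative to an invariant inner product, the Hermitian form is given by an invertible self-adjoint operator commuting with $\G$. Let $E^+$ be the sum of its positive eigenspaces, which is $\G$-stable. Apply the law of inertia on each eigenspace of $T$. It shows that the eigenvalues of $T$ on $E^+$, with multiplicity, are its eigenvalues on the $f_y$ with $y\in\Sigma$.

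For (i), add a multiple of $4q$ to $u$ so that $u\geq3$, and use the lift \eqref{eq:realeven}. In \eqref{eq:r} we then have $a=2$ and $x=\pm\frac12$. So the twelfth power of the eigenvalue on $f_y$ is $\e{u(12y^2-b^2+1)/4q}$. The determinant on $E^+$ is a character of $\G$, whence
\[
4q\ \Big|\ \sum_{y\in\Sigma}(12y^2-b^2+1).
\]
For odd $v>0$ we have $\sum_{|y|<v/2}(12y^2-b^2+1)=v(v^2-b^2)$, which vanishes at $v=b$. So the sum over $\Sigma$ is $D$.

If (ii) fails, then by \eqref{eq:T} no eigenvalue of $T$ occurs both inside and outside $\Sigma$. Then $E^+$ is spanned by the $f_y$ with $y\in\Sigma$. It is stable under $X$ and $\sigma(S)$, hence under $Y$. As it is nonzero and proper, this contradicts (Q3).
\end{proof}

\begin{prop}\label{prop:even}
If $q$ is even, $3\leq n\leq q-5$ and $(q,n)\neq(10,5)$, then $\sigma^u_{q,n}$ has infinite image.
\end{prop}

\begin{proof}
Suppose the image is finite. By (Q1) it is then finite for every $u$.

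\emph{Step 1: reduction to two families.} When $4\nmid q$, write $q=2R$, and let $l\geq2$ denote an even integer. We apply Lemma \ref{lem:product} with the choices below. The last two columns record when case (b) arises and what its inequality becomes.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
&(q',n')&w_0&\text{case (b)}&\text{inequality}\\\hline
4\mid q&(2,1)&-\frac{(n-1)(b-1)}{4q}&n\equiv1\bmod4&(n-3)(b-3)>0\\
b=R-l&(4,3)&-\frac{(b-1)(l-1)}{2q}&b\equiv3\bmod4&(b-3)(l-3)>0\\
n=R-l&(4,1)&-\frac{(n-1)(l-1)}{2q}&n\equiv1\bmod4&(n-3)(l-3)>6
\end{array}
\]
In each row $w_0<0$, so case (a) always gives a contradiction. The inequality in (b) fails only for $l=2$ and for
\begin{equation}\label{eq:three}
(q,n)=(18,5),\ (22,5),\ (26,9).
\end{equation}
Put $\chi(v)=(-1)^{(v-1)/2}$ for odd $v$. Apart from \eqref{eq:three}, we are left with $q=2R$, where $R\geq7$ is odd, and
\[
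b=R\qquad\text{or}\qquad b=R-2\epsilon,\quad\text{where }\epsilon=\chi(R).
\]

For these families we take $u=R-2d$ with $d\in\{2,4\}$. Put $s_k=\sin(\pi k/R)$. Then
\[
\cos v\theta=\chi(v)\sin(\pi dv/R),\qquad -\cos\theta=-s_d.
\]
Multiplication by $u$ permutes the odd classes modulo $2q$. So as $v$ runs over the odd integers in $(0,q)$, $\cos v\theta$ takes each of the values $0,\pm s_1,\dots,\pm s_{(R-1)/2}$ exactly once. It equals $\pm s_k$ precisely when $dv\equiv\pm k\pmod R$, and it changes sign under $v\mapsto q-v$. The integers
\[
\alpha=\frac{R+\epsilon}2,\qquad\beta=\frac{R-3\epsilon}2
\]
are odd, and $\epsilon\chi(\alpha)=1$ if and only if $R\equiv\pm1\pmod8$.

\emph{Step 2: the family $b=R$.} Here $\cos b\theta=0$. If $R\equiv\pm1\pmod8$, take $d=2$. Then $\cos\alpha\theta=-\epsilon\chi(\alpha)s_1=-s_1$, so $\alpha$ is the only sign change. Thus $8D\equiv\pm1\pmod R$, contrary to Lemma \ref{lem:signs}(i).

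If $R\equiv\pm3\pmod8$, then $R\geq11$, and we take $d=4$. The sign changes are the $v<R$ with $\cos v\theta\in\{-s_1,-s_2,-s_3\}$. One of them is $\alpha$, since $\cos\alpha\theta=\epsilon\chi(\alpha)s_2=-s_2$. There is at most one with $4v\equiv\pm1$, and at most one with $4v\equiv\pm3\pmod R$. Hence
\[
64D\equiv\pm8+c+27c'\pmod R,\qquad c,c'\in\{0,\pm1\}.
\]
So $R$ divides one of $7,8,9,18,19,20,34,35,36$. This leaves only $R=19$ and $R=35$.

\emph{Step 3: the family $b=R-2\epsilon$.} Take $d=2$, so that $\cos b\theta=s_4$. The values strictly between $-s_2$ and $s_4$ are $0,\pm s_1,s_2$, together with $s_3$ if $R>7$. We locate them as follows.
\begin{itemize}
\item The value $s_2$ occurs at $v=1$.
\item The values $\pm s_1$ occur at $\alpha<b$ and at $q-\alpha\geq b$.
\item Since $\cos\beta\theta=-\epsilon\chi(\alpha)s_3$, the value $s_3$ occurs at $\beta<b$ if $R\equiv\pm3\pmod8$, and at $q-\beta\geq b$ otherwise.
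\item The value $0$ occurs at $v=R$. If this is a sign change, it is the last one and contributes $0$ to $D$ modulo $R$.
\end{itemize}
Modulo $R$, the quantity $8v(v^2-b^2)$ equals $-24$, $-15\epsilon$, $21\epsilon$ at $v=1,\alpha,\beta$, respectively. Also $\beta<\alpha$ exactly when $\epsilon=1$.

If $R\equiv\pm3\pmod8$, we obtain $8D\equiv-60\pmod R$. No such $R\geq7$ divides $60$. If $R\equiv\pm1\pmod8$, we obtain $8D\equiv-24+15\epsilon$. This leaves only $R=9$ and $R=39$, that is, $(q,n)=(18,11)$ and $(78,37)$.

\emph{Step 4: the seven remaining pairs.} Five of them are excluded by Lemma \ref{lem:cusp} and \eqref{eq:realeven}, because the following conformal weights for $V(u,q)$ are less than $-\frac12$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
(q,n)&(22,5)&(26,9)&(38,19)&(70,35)&(78,37)\\\hline
u&3&3&3&3&5\\
h_{u-2,n}&-\frac{13}{11}&-\frac{22}{13}&-\frac{36}{19}&-\frac{136}{35}&-\frac{122}{65}
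\end{array}
\]
For $(q,n)=(18,5)$ and $u=7$, the sign changes are $3$ and $7$. Thus $\Sigma$ consists of $|y|=0,1,4,5,6$, with squares $0,1,16,7,0$ modulo $18$, while the other indices have squares $4$ and $9$. For $(q,n)=(18,11)$ and $u=5$, the sign changes are $1$ and $5$. The squares are then $0,9$ inside $\Sigma$ and $1,4$ outside. Both cases contradict Lemma \ref{lem:signs}(ii).
\end{proof}

\subsection{Arbitrary level}

The integer $N-\nu$ is even for odd $N$ and odd for even $N$. So (Q4), the one-dimensional case, and Propositions \ref{prop:odd}, \ref{prop:finite} and \ref{prop:even} cover every pair $(N,\nu)$. We have proved the following.

\begin{thm}\label{thm:quantum}
The representation $\sigma^u_{N,\nu}$ has finite image if and only if $\nu=1$, or $N-\nu\leq3$, or $(N,\nu)=(10,5)$. It is congruence if and only if $\nu=1$ or $N-\nu\leq2$.\qed
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
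By Proposition \ref{prop:tensor}, $\rho_{m,n}$ has finite image if and only if $\sigma^q_{p,m}$ and $\sigma^p_{q,n}$ both do. Since $p$ is odd, the first has finite image exactly when $m\in\{1,p-2\}$, and it is then congruence. In that case $\rho_{m,n}$ is congruence if and only if $\sigma^p_{q,n}$ is. Now apply Theorem \ref{thm:quantum} to $\sigma^p_{q,n}$.
\end{proof}

For Corollary \ref{cor:denom} we use the following result from \cite[Section 7.3]{CDT}. Consider a holomorphic vector-valued modular form of even weight for $\mathrm{PSL}_2(\Z)$, with $T$ acting semisimply. If one of its components lies in $\Z[[\mathsf q]]$, then that component is a modular form for a congruence subgroup.

\begin{proof}[Proof of Corollary \ref{cor:denom}]
We first show that $\rho_{m,n}$ is congruence if $\eta^{2w}G$ has bounded denominators for some $w\in\mathbb Q$. Choose $M\geq1$ with $Mw\in12\Z$ and all $Mr_{i,j}\in\Z$. For large $k$, the series $\Delta^kG_{i,j}^M$ are components of the holomorphic form $\Delta^k\operatorname{Sym}^MG$, and nonzero multiples of them lie in $\Z[[\mathsf q]]$. So all $G_{i,j}^M$ are invariant under some $\G(L)$. This group then acts diagonally by $M$th roots of unity, and $\rho_{m,n}$ has finite image. If we were in case (ii) of Theorem \ref{thm:main}, then $\G(L)$ would also act diagonally in the factor $\sigma^p_{q,n}$, contrary to Proposition \ref{prop:finite}. Hence $\rho_{m,n}$ is congruence.

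Conversely, weakly holomorphic congruence modular forms with rational coefficients have bounded denominators. This proves (i).

Now suppose $F$ has bounded denominators. By the above, $\rho_{m,n}$ is congruence and $G$ has bounded denominators too. So $\prod_{k\geq1}(1-\mathsf q^k)^{2h}$ lies in the fraction field of $\Z[[\mathsf q]]$. A power of it lies in $\Z[[\mathsf q]]$, which is integrally closed. The series itself is therefore integral, and $2h\in\Z$. Since
\[
2h=\frac{(m^2-1)q}{2p}+\frac{(n^2-1)p}{2q}-mn+1,
\]
we get $p\mid m^2-1$ and $q\mid n^2-1$. If $m=p-2$, this forces $p=3$ and $m=1$. Likewise $n=q-2$ forces $n=1$. Only $(1,1)$ and $(1,q-1)$ remain. For these pairs $\rho_{m,n}$ is congruence and $2h\in\Z$, so $F=\eta^{2h}G$ has bounded denominators.
\end{proof}

\subsection{Spaces of $1$-point functions}

Let $\mc M$ be the ring of holomorphic modular forms for $\G$ and $\partial$ the modular derivative. By \cite[Theorem 3.8]{KM}, the vector-valued $1$-point functions of $L_{m,n}$ form the space $\mc V=\sum_{k\geq0}\mc M\,\partial^kF$. Let $\mc H$ be the graded space of holomorphic vector-valued modular forms with weights in $h+2\Z$ and with the same representation and multiplier system as $F$. Put $s=ab/2=\dim\rho_{m,n}$. Krauel and Marks determined when $\mc V=\mc H$ for $s\leq3$. Mason's modular Wronskian \cite{Mason} handles the general case; see \cite{KSW} for related criteria.

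\begin{thm}\label{thm:VH}
We have $\mc V=\mc H$ if and only if $0\leq\lambda_{i,j}<1$ for all $(i,j)$. This never happens for $s\geq5$. For $s=4$ it happens exactly when
\[
\frac{10+\sqrt{19}}3\leq t<\frac{16+5\sqrt7}3,
\]
where $t=q/p$ if $(m,n)=(p-2,q-4)$, and $t=p/q$ if $(m,n)=(p-4,q-2)$.
\end{thm}

\begin{proof}
The coefficient of $\mathsf q^{\lambda_{i,j}}$ in $\partial^kF_{i,j}$ is $P_k(\lambda_{i,j})$, for a monic polynomial $P_k$ of degree $k$. So $W=\det(F,\partial F,\dots,\partial^{s-1}F)$ has order $\sum\lambda_{i,j}$. The means of $x^2$, $y^2$ and $xy$ over all components are $(a^2-1)/12$, $(b^2-1)/12$ and $0$. By \eqref{eq:r}, the mean of the $r_{i,j}$ is $(s-1)/12$. Hence the weight $s(h+s-1)$ of $W$ is twelve times its order, and $W$ is a nonzero multiple of a power of $\eta$.

Suppose all $\lambda_{i,j}$ lie in $[0,1)$. Then $\mc V\subseteq\mc H$. The $(i,j)$ component of any homogeneous $\Phi\in\mc H$ has order at least $\lambda_{i,j}$. Cramer's rule therefore gives $\Phi=\sum_{k<s}\phi_k\partial^kF$ with $\phi_k\in\mc M$, so $\mc V=\mc H$.

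If some $\lambda_{i,j}<0$, then $F\notin\mc H$. Suppose instead that all are nonnegative and some $\lambda_{i,j}\geq1$. Choose a homogeneous $\Phi=\sum_{k<s}\phi_k\partial^kF$ in $\mc V$ such that $\sum\phi_k(\infty)P_k$ vanishes at the other $s-1$ exponents but not at $\lambda_{i,j}$. Then $\Phi/\Delta\in\mc H$. Its $(i,j)$ component has order $\lambda_{i,j}-1$, so it is not in $\mc V$. This proves the first assertion.

By \eqref{eq:lambda}, the condition on the exponents is
\[
\frac16\leq\frac{(yp-xq)^2}{pq}<\frac{25}6\qquad\text{for all components.}
\]
If $b=1$, comparing $|x|=\frac12$ with $|x|=\frac{a-1}2$ gives $a-1<5$, so $s\leq2$. If $b\geq2$, the two values at $|x|=\frac{a-1}2$, $y=\pm\frac{b-1}2$ differ by $(a-1)(b-1)$, which must be less than $4$. Thus $s\leq4$, with equality only for $(a,b)=(2,4)$ and $(4,2)$. In those cases the four values are $(t\pm1)^2/4t$ and $(t\pm3)^2/4t$. The condition becomes
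\[
3t^2-8t+3\geq0,\qquad 3t^2-20t+27\geq0,\qquad 3t^2-32t+27<0,
\]
and these inequalities define the stated interval.
\end{proof}

\end{document}
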